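\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Positivity of the movariances of all orders\\ in nonextensive thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized variance of Tsallis thermostatistics is known to be nonnegative. This property is extended to mixed fluctuations of every order. A differential equation in the entropic index shows that, for any classical or quantum system, positivity of the high-temperature series of $\ln_q Z_q$ at one index $q_0\geq 2$ implies positivity at all larger indices. It follows that for $q\geq 2$ ferromagnets obey Griffiths inequalities of all orders, and that all derivatives of their entropy with respect to the couplings are nonpositive. This applies to the Ising, Potts, plane rotor, $O(4)$ and principal chiral models, and to the quantum Ising and XY models of spin $1/2$. The threshold is exact: for $1<q<2$ the third-order inequality fails in every nontrivial ferromagnet with finitely many states. For an arbitrary classical Hamiltonian, a Chebyshev inequality of all orders holds with the same threshold. Sahi's higher correlation inequality is recovered, in a stronger form, as $q\to\infty$.
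\vskip 3mm \noindent PACS: 05.20.-y, 05.70.-a, 05.30.-d, 05.50.+q.
\end{abstract}

\section{Introduction}

Our aim is to find the signs of the generalized fluctuations in Tsallis thermostatistics \cite{Tsallis}. In Ref.~\cite{Jed}, Jedrzejewski introduced the $q$-movariance and the $q$-mariance, expressed through them the response functions and the derivative of the entropy, and proved that the mariance is nonnegative. This amounts to the convexity of $\ln_qZ_q$, which has since been studied for noncommuting observables in Refs.~\cite{Furuichi,Hansen}. The analogous quantities of higher order were defined, for one observable, in Ref.~\cite{RT}. Convexity does not give their signs. Nor does it give the sign of the movariance of two different observables, or of the derivative of the entropy with respect to one coupling.

In Boltzmann--Gibbs statistics the second-order signs are given, for ferromagnets, by the Griffiths inequalities \cite{Griffiths,KS,Ginibre}. They do not continue to higher orders, since the third derivative of $\ln Z$ in the field is negative \cite{GHS}. In the quantum XY model, the correlations between different spin components are already nonpositive at second order \cite{BLU}. Inequalities of all orders for a modified family of cumulants were proposed in Refs.~\cite{Richards,Sahi} and proved in special cases in Refs.~\cite{Sahi,LS}. That family turns out to be the limit $q\to\infty$ of the movariances. For a single positive variable, related sign properties are known for geometric means \cite{LLS} and for means of two numbers \cite{Besenyei}.

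We prove that mixed movariances of all orders are nonnegative for $q\geq2$ in a wide class of systems, and that the value $2$ cannot be lowered (Theorems \ref{main} and \ref{cheb}). The main tool is a comparison between different values of $q$, valid for every system (Theorem \ref{comp}). For the usual classical ferromagnets we also find the exact range, $q\geq1$, of the second-order inequality (Theorem \ref{second}).

\section{Tsallis Entropy}

Let $q>0$. The deformed logarithm and exponential are
\begin{equation}
\ln_q x=\frac{x^{1-q}-1}{1-q},\qquad e_q(x)=\bigl(1+(1-q)x\bigr)^{1/(1-q)} .
\end{equation}
For a classical system, $\tau$ denotes integration against a reference probability measure, and the observables are bounded real functions. For a quantum system, $\tau$ is the normalized trace, and the observables are Hermitian matrices. Another normalization of $\tau$ would multiply all the derivatives below by a positive constant.

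The Hamiltonian is a finite sum $H=-\sum_aJ_aO_a$. With $\beta$ the Lagrange multiplier, we put $K_a=\beta J_a$ and
\begin{equation}
X=\sum_aK_aO_a,\qquad Z_q=\tau\bigl(e_q(X)\bigr),\qquad \rho=\frac{e_q(X)}{Z_q},\qquad \Phi=\ln_qZ_q .
\end{equation}
Let $D$ be the set of $K$ for which the spectrum of $1+(1-q)X$ lies in $(0,\infty)$; the spectrum of a function is its essential range. The set $D$ is open and convex, it contains $0$, and $\Phi$ is real analytic on it. For $q>1$ it is the whole region where the weight $e_q(X)$ is defined and bounded. We write $D^+$ for the part of $D$ where all $K_a\geq0$, and $\Phi_{a_1\dots a_n}$ for derivatives with respect to $K_{a_1},\dots,K_{a_n}$.

Following Ref.~\cite{Jed}, we set
\begin{equation}
\lceil A\rceil_p=\tau(A\rho^p),\qquad c_p=\lceil1\rceil_p,\qquad \langle A\rangle_p=\lceil A\rceil_p/c_p ,
\end{equation}
and, for classical observables,
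\begin{equation}
Mov_q(A,B)=\lceil AB\rceil_{2q-1}-\lceil A\rceil_q\lceil B\rceil_q,\qquad Mar_q(A)=Mov_q(A,A).
\end{equation}
The entropy, in units of the Tsallis constant, is $S_q=(1-c_q)/(q-1)$. Since $e_q'=e_q^{\,q}$, we have $\Phi_a=\lceil O_a\rceil_q$. Since $e_q^{\,q}(x)(1+(1-q)x)=e_q(x)$, we have $c_q+(1-q)\lceil X\rceil_q=Z_q^{1-q}$. Therefore
\begin{equation}
S_q=\Phi-\sum_aK_a\Phi_a . \label{S}
\end{equation}
The usual thermodynamic relations are recovered in Ref.~\cite{Jed} by giving the Tsallis constant the state-dependent value
\begin{equation}
k=c_qZ_q^{q-1}k_B=\frac{1-(q-1)S_q}{1-(q-1)\Phi}\;k_B . \label{k}
\end{equation}

\section{Mathematical Formalism}

This section gives the response formulas of all orders, then the differential equation in $q$, and finally the two general sign theorems. Throughout it $q>1$.

Let $(x)_n=x(x+1)\cdots(x+n-1)$ and $Q_n=\prod_{j=1}^{n-1}(1+j(q-1))$. The movariance of $n$ classical observables is
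\begin{equation}
Mov_q(A_1,\dots,A_n)=\frac1{Q_n}\sum_\pi(-1)^{|\pi|-1}(q)_{|\pi|-1}\prod_{B\in\pi}Q_{|B|}\Bigl\lceil\prod_{i\in B}A_i\Bigr\rceil_{1+|B|(q-1)}, \label{mov}
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,n\}$ and $|\pi|$ is the number of blocks. For $n=2$ this is the movariance above. Up to the factor $Q_n$, it is the multilinear form of the unnormalized $q$-cumulant of Ref.~\cite{RT}. It satisfies
\begin{eqnarray}
\Phi_{a_1\dots a_n}&=&Q_nZ_q^{(n-1)(q-1)}Mov_q(O_{a_1},\dots,O_{a_n}), \label{resp}\\
\frac{\partial^nS_q}{\partial K_{a_1}\cdots\partial K_{a_n}}&=&-(n-1)\Phi_{a_1\dots a_n}-\sum_bK_b\Phi_{a_1\dots a_nb}. \label{dS}
\end{eqnarray}
Eq.~(\ref{resp}) is the Fa\`a di Bruno formula, with $e_q^{(j)}=Q_je_q^{1+j(q-1)}$ and $\ln_q^{(p)}(z)=(-1)^{p-1}(q)_{p-1}z^{1-q-p}$. For noncommuting observables we take it as the definition of the movariance. Eq.~(\ref{dS}) is obtained by differentiating Eq.~(\ref{S}). For $n=1$ it reads
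\[
\frac{\partial S_q}{\partial J_a}=-q\beta^2Z_q^{q-1}Mov_q\Bigl(H,\frac{\partial H}{\partial J_a}\Bigr),
\]
which is the entropy formula of Ref.~\cite{Jed} with its overall sign corrected.

We write the high-temperature series as
\begin{equation}
\Phi=\sum_{n\geq1}\frac{Q_n}{n!}\,\kappa_n(q), \label{series}
\end{equation}
where $\kappa_n(q)$ is a homogeneous polynomial of degree $n$ in $K$. The notation $P\succeq P'$ means that all coefficients of $P-P'$ are nonnegative.

\begin{theorem}\label{comp}
Consider any classical or quantum system, and let $q_0\geq2$. If $\kappa_j(q_0)\succeq0$ for all $j<n$, then
\begin{equation}
\kappa_n(q)\succeq\kappa_n(q')\qquad\mbox{whenever }q\geq q'\geq q_0 .
\end{equation}
In particular, if the series (\ref{series}) has nonnegative coefficients at $q_0$, it has nonnegative coefficients at every $q\geq q_0$.
\end{theorem}

\noindent\emph{Proof.} Put $\nu=1/(q-1)$ and $m_n=\tau(X^n)$, and define
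\begin{equation}
W(t)=1+\sum_{n\geq1}\frac{(\nu)_n}{n!}m_nt^n,\qquad Y(t)=W(t)^{-1/\nu}=1-y(t),\qquad y(t)=\sum_{n\geq1}y_nt^n .
\end{equation}
At $t=q-1$ we have $W=Z_q$ and $\Phi=\nu y$. Comparison with Eq.~(\ref{series}) gives
\begin{equation}
y_n=(\nu+1)_{n-1}\,\kappa_n/n! . \label{yn}
\end{equation}
Each $y_n$ is a polynomial in $m_1,\dots,m_n$. To prove identities between these polynomials, we may take the $m_n$ to be arbitrary real numbers, only finitely many of them nonzero, and $t$ real and small.

For $0<s<1$ define
\begin{equation}
r(s)=\frac{sY(t)}{Y(st)},\qquad G(s)=\frac{Y(st)-sY(t)}{1-s}=1+\sum_{n\geq2}y_nt^n(s+\dots+s^{n-1}).
\end{equation}
For small $t$, both $G(s)$ and $Y(st)$ are uniformly close to $1$. Since $1-r=(1-s)G/Y(st)$, we have $0<r<1$ and
\begin{equation}
\frac r{1-r}=\frac{sY(t)}{(1-s)G},\qquad \frac1{s(1-s)}=\frac{r'}{r(1-r)}+\frac{G'}G , \label{rG}
\end{equation}
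where the prime denotes $d/ds$. The second identity is the logarithmic derivative of the first. We claim that
\begin{equation}
\nu\,\frac{\partial y}{\partial\nu}=\int_0^1\varphi(r(s))\,\frac{1-s}s\,G'(s)\,ds,\qquad \varphi(r)=\frac{r(1-r^\nu)}{1-r}. \label{flow}
\end{equation}

To see this, note that
\[
\partial_\nu(\nu)_n=(\nu)_n\int_0^1s^{\nu-1}\frac{1-s^n}{1-s}\,ds,\qquad \frac{s^\nu W(st)}{W(t)}=r^\nu .
\]
Differentiating $\ln W=-\nu\ln Y$ with respect to $\nu$ therefore gives
\begin{equation}
-\ln Y+\frac\nu Y\frac{\partial y}{\partial\nu}=\int_0^1\frac{(1-r^\nu)-(1-s^\nu)}{s(1-s)}\,ds . \label{step}
\end{equation}
Let
\[
F(v)=\int_v^1\frac{1-u^\nu}{u(1-u)}\,du ,
\]
so that $F(v)=-\ln v+\mathrm{const}+o(1)$ as $v\to0$. By Eq.~(\ref{rG}) and $r(1)=1$, the integral in Eq.~(\ref{step}) taken over $(\eta,1)$ equals
\[
F(r(\eta))-F(\eta)+\int_\eta^1(1-r^\nu)\frac{G'}G\,ds .
\]
As $\eta\to0$ we have $r(\eta)/\eta\to Y(t)$, so the first two terms tend to $-\ln Y$. This cancels the logarithm on the left of Eq.~(\ref{step}). Multiplying by $Y$, and using $Y/G=r(1-s)/(s(1-r))$, we obtain Eq.~(\ref{flow}).

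Now let $0<\nu<1$, that is $q>2$. We have $r=s(1-\delta)$ with
\begin{equation}
\delta=\frac{y(t)-y(st)}{1-y(st)} .
\end{equation}
For each $s\in(0,1)$, both $\delta$ and $G'$ are series in $t,y_1,y_2,\dots$ with nonnegative coefficients. The series $\delta$ starts at order $t$ and $G'$ at order $t^2$. The standard representation $r^\nu=\frac{\sin\pi\nu}\pi\int_0^\infty ru^{\nu-1}du/(r+u)$ gives
\[
\varphi(r)=\frac{\sin\pi\nu}\pi\int_0^\infty\frac{u^\nu}{1+u}\,\frac r{r+u}\,du .
\]
Expanding $r/(r+u)=1-u/(s+u-s\delta)$ in powers of $\delta$, we find
\begin{equation}
\varphi(r)=\varphi(s)-\sum_{p\geq1}w_p(s)\delta^p,\qquad w_p(s)=\frac{\sin\pi\nu}\pi\int_0^\infty\frac{u^{\nu+1}s^p\,du}{(1+u)(s+u)^{p+1}}\geq0 .
\end{equation}
Moreover $\sum_pw_p(s)=\varphi(s)\leq s$, so this expansion can be integrated term by term in Eq.~(\ref{flow}).

The term $\varphi(s)$ contributes to the coefficient of $t^n$ the quantity
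\[
y_n\int_0^1(1-s^\nu)\sum_{j=1}^{n-1}js^{j-1}\,ds=\nu y_n\sum_{j=1}^{n-1}\frac1{\nu+j}=\nu y_n\,\partial_\nu\ln(\nu+1)_{n-1}.
\]
The other terms contribute $-P_n(y_1,\dots,y_{n-1})$, where $P_n$ is a polynomial with nonnegative coefficients depending on $\nu$, and $P_1=P_2=0$. By Eq.~(\ref{yn}) and $d\nu/dq=-\nu^2$,
\begin{equation}
\frac{\partial\kappa_n}{\partial q}=\frac{\nu\,n!}{(\nu+1)_{n-1}}\,P_n(y_1,\dots,y_{n-1}),\qquad q>2 . \label{flow2}
\end{equation}

We conclude by induction on $n$. For $j<n$ and $q\geq q_0$, the induction hypothesis gives $\kappa_j(q)\succeq\kappa_j(q_0)\succeq0$, hence $y_j\succeq0$. The right side of Eq.~(\ref{flow2}) then has nonnegative coefficients as a polynomial in $K$. So every coefficient of $\kappa_n$ is nondecreasing for $q>q_0$, and also for $q\geq q_0$ by continuity. \hfill$\square$

\medskip
The first nontrivial case of Eq.~(\ref{flow2}) is $\partial_q\kappa_3=3\kappa_1\kappa_2/(2q-1)^2$. It can be checked directly from $\kappa_1=m_1$, $\kappa_2=m_2-m_1^2$ and
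\begin{equation}
(2q-1)\kappa_3=(2q-1)m_3-3q\,m_1m_2+(q+1)m_1^3 . \label{k3}
\end{equation}

To apply Theorem \ref{comp} we need positivity at $q_0=2$. We use a convex cone, in the spirit of Ref.~\cite{Ginibre}. Put
\[
L_aA=\tfrac12(O_aA+AO_a),\qquad \Pi A=A-\tau(A)1 .
\]
We call the system \emph{ferromagnetic} if there is a convex cone $\mathcal C$ of real functions, or real matrices, such that
\begin{equation}
1\in\mathcal C,\qquad \tau\geq0\mbox{ on }\mathcal C,\qquad \Pi\,\mathcal C\subset\mathcal C,\qquad L_a\,\mathcal C\subset\mathcal C\mbox{ for all }a. \label{cone}
\end{equation}
The following sections verify this condition for the models named in the abstract.

\begin{theorem}\label{main}
Let the system be ferromagnetic.

(a) Let $q\geq2$. Then $\kappa_n(q)\succeq\kappa_n(2)\succeq0$ for all $n$, and the series (\ref{series}) converges to $\Phi$ on $D^+$. At every point of $D^+$, for all $n\geq1$ and all $a_1,\dots,a_n$,
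\begin{equation}
Mov_q(O_{a_1},\dots,O_{a_n})\geq0,\qquad
\frac{\partial^nS_q}{\partial K_{a_1}\cdots\partial K_{a_n}}\leq0,\qquad
\frac{\partial^nk}{\partial K_{a_1}\cdots\partial K_{a_n}}\geq0 . \label{signs}
\end{equation}
If $K\in D^+$, $\tilde K\in D$ and $|\tilde K_a|\leq K_a$ for all $a$, then $|\Phi_{a_1\dots a_n}(\tilde K)|\leq\Phi_{a_1\dots a_n}(K)$.

(b) Let $1<q<2$. Suppose that the system has finitely many states and that some $O_a$ is not constant. Then a movariance of order three is strictly negative at some point of $D^+$.
\end{theorem}

\noindent\emph{Proof.} (a) At $q=2$ we have $Q_n=n!$, $Z_2=1+\sum_{n\geq1}m_n$ and $\Phi=1-1/Z_2$. The $\kappa_n(2)$ are thus the Boolean cumulants \cite{SW}, determined by $m_0=1$ and $m_n=\sum_{j=1}^n\kappa_j(2)m_{n-j}$. We compute them by the usual first-return decomposition.

Let $L=\sum_aK_aL_a$ and $b_n=\tau(L(\Pi L)^{n-1}1)$. Then $L(\Pi L)^{n}1=b_{n+1}1+(\Pi L)^{n+1}1$, and by induction
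\[
X^n=L^n1=\sum_{j=1}^nb_jX^{n-j}+(\Pi L)^n1 .
\]
Applying $\tau$, and using $\tau\Pi=0$, we get $b_n=\kappa_n(2)$. Each coefficient of $b_n$ is a sum of numbers $\tau(L_{a_1}\Pi L_{a_2}\cdots\Pi L_{a_n}1)$, which are nonnegative by Eq.~(\ref{cone}). Theorem \ref{comp} now gives $\kappa_n(q)\succeq\kappa_n(2)\succeq0$.

Given $K\in D^+$, choose $K'\in D$ with $K'_a>K_a$ for all $a$. The function $t\mapsto\Phi(tK')$ is analytic at every point of $[0,1]$, and its Taylor coefficients at $0$ are nonnegative. By Pringsheim's theorem, a power series with nonnegative coefficients and finite radius of convergence $R$ is singular at $t=R$. Hence $R>1$ here.

The multiple series (\ref{series}) therefore converges absolutely in the box $|\tilde K_a|<K'_a$. The intersection of this box with $D$ is convex, so the sum equals $\Phi$ there by analytic continuation. Termwise differentiation gives $\Phi_{a_1\dots a_n}(K)\geq0$ and the bound at $\tilde K$.

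The first two inequalities in Eq.~(\ref{signs}) follow from Eqs.~(\ref{resp}) and (\ref{dS}). In Eq.~(\ref{k}), the two factors $1-(q-1)S_q$ and $(1-(q-1)\Phi)^{-1}$ are positive and all their derivatives are nonnegative. This gives the third inequality.

(b) Now $\nu>1$. Choose $K$ with nonnegative entries such that $X$ is not constant, and let $x_0$ be the largest point of the spectrum of $X$. Then $x_0>\tau(X)\geq0$. For $0\leq t<1/x_0$, the point $\nu tK$ lies in $D^+$ and $\Phi(\nu tK)=\nu(1-Y(t))$, where $Y(t)=\tau((1-tX)^{-\nu})^{-1/\nu}$.

With $u=1-tx_0$ we have
\[
\tau\bigl((1-tX)^{-\nu}\bigr)=gu^{-\nu}+R(u),
\]
where $g>0$ and $R$ is analytic and positive near $u=0$. Thus
\[
Y=g^{-1/\nu}u\bigl(1+u^\nu R(u)/g\bigr)^{-1/\nu}=g^{-1/\nu}u-Cu^{1+\nu}h(u,u^\nu),
\]
where $C>0$, $h$ is analytic near $(0,0)$ and $h(0,0)=1$. As $u\to0^+$,
\begin{equation}
\frac{d^3}{dt^3}\Phi(\nu tK)=-C x_0^3\,\nu^2(\nu+1)(\nu-1)\,u^{\nu-2}\,(1+o(1))<0 .
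\end{equation}
The left side equals $\nu^3\sum K_aK_bK_c\Phi_{abc}$, so some $\Phi_{abc}$ is negative. \hfill$\square$

\medskip
For $q\geq2$, every truncation of the high-temperature series of a response function is thus a lower bound for it on all of $D^+$. The last statement of (a) shows that a ferromagnet dominates, at every order, the frustrated systems obtained by changing the signs of its couplings.

\section{Ordered Observables}

Let $C_q(f_1,\dots,f_n)$ denote the expression (\ref{mov}) with $\rho=1$. It is the symmetric multilinear form for which $C_q(X,\dots,X)=\kappa_n(q)$. In this section the functions may be unbounded, provided that the moments occurring in Eq.~(\ref{mov}) are finite.

\begin{theorem}\label{cheb}
Let $\xi_1,\dots,\xi_d$ be independent real random variables under $\tau$. Let each of $f_1,\dots,f_n$ be a finite sum of products $g_1(\xi_1)\cdots g_d(\xi_d)$, with every $g_j$ nonnegative and nondecreasing. Then $C_q(f_1,\dots,f_n)$ is nonnegative and nondecreasing in $q$ for $q\geq2$. For $1<q<2$ nonnegativity fails already when $d=1$ and $n=3$.
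\end{theorem}

\noindent\emph{Proof.} Write $g_j=\int_0^\infty1_{\{g_j>s\}}ds$. By multilinearity and Fubini's theorem, we may suppose that each $f_i$ is a single product and that each $g_j$ is the indicator of an upper half-line or of the whole line. We may also discard null events.

For a fixed $j$ we then have finitely many nested events $E_0\supset E_1\supset\dots\supset E_l$, where $E_0$ is the whole space. Let $\mathcal C_j$ be the cone of bounded functions $f$ of $\xi_j$ whose conditional expectations satisfy
\[
0\leq\tau(f|E_0)\leq\tau(f|E_1)\leq\dots\leq\tau(f|E_l).
\]
This cone contains $1$ and is stable under $\Pi$. It is also stable under multiplication by $1_{E_p}$. Indeed, $\tau(f1_{E_p}|E_i)$ equals $\tau(f1_{E_p})/\tau(1_{E_i})$ for $i\leq p$, and equals $\tau(f|E_i)$ for $i\geq p$.

Let $\mathcal C$ be the cone generated by the products $h_1\cdots h_d$ with $h_j\in\mathcal C_j$. By independence, $\tau\geq0$ on $\mathcal C$. Expanding $\prod_j(\tau(h_j)+\Pi h_j)$ and removing the term $\prod_j\tau(h_j)$ shows that $\Pi\mathcal C\subset\mathcal C$. So Eq.~(\ref{cone}) holds with $O_i=f_i$. Theorems \ref{comp} and \ref{main}, applied to the coefficient of $K_1\cdots K_n$, give the first assertion.

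For an event $E$ of probability $p$, Eq.~(\ref{k3}) gives
\begin{equation}
(2q-1)\,C_q(1_E,1_E,1_E)=p(1-p)\bigl(2q-1-(q+1)p\bigr).
\end{equation}
If $q<2$, this is negative for $p$ close to $1$. \hfill$\square$

\medskip
The case $d=1$ applies to any classical Hamiltonian. Let $\rho$ be its equilibrium density with respect to a measure $\lambda$, for instance the Lebesgue measure on phase space. By Eq.~(\ref{mov}), the movariance in this state is $C_q(A_1\rho^{q-1},\dots,A_n\rho^{q-1})$, computed with the probability $\rho\,d\lambda$. Hence
\begin{equation}
Mov_q(A_1,\dots,A_n)\geq0\qquad(q\geq2) \label{anyH}
\end{equation}
whenever the $A_i\rho^{q-1}$ are nonnegative nondecreasing functions of one common variable. This holds if the $A_i$ are arbitrary nonnegative nonincreasing functions of the energy. It also holds if they all equal one nonnegative observable, which extends the inequality $Mar_q\geq0$ of Ref.~\cite{Jed} to every order.

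As $q\to\infty$, the series $y(t)$ tends to $1-\exp\tau(\ln(1-tX))$. This is the generating function of the functionals $E_n$ of Ref.~\cite{Sahi}, so that $E_n=(n-1)!\lim_{q\to\infty}C_q$. The inequality $E_n\geq0$ was proved in Ref.~\cite{Sahi} for nonnegative combinations of products of independent $0$--$1$ variables. It was proved in Ref.~\cite{LS} for monotone functions on a cube whose level sets are rectangles. For both classes Theorem \ref{cheb} gives the stronger result
\begin{equation}
E_n\geq(n-1)!\,C_q\geq(n-1)!\,C_2\geq0\qquad(q\geq2).
\end{equation}

Sahi conjectured $E_n\geq0$ for all nonnegative increasing functions under an FKG measure, and Ref.~\cite{LS} also proves this on the unit square. No such extension is possible at finite $q$. For independent $0$--$1$ variables $\xi_1,\xi_2$ of mean $p$, the multilinear form of Eq.~(\ref{k3}) gives
\[
C_q\bigl(\xi_1,\xi_2,\max(\xi_1,\xi_2)\bigr)=-\frac{p^2(1-p)^2}{2q-1}.
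\]

\section{Classical Ferromagnets}

Let the configuration space be a compact group with Haar probability $\tau$, and let the $O_a$ be real continuous positive definite functions. These functions form a cone $\mathcal C$ which contains $1$ and is stable under products. Each $f\in\mathcal C$ can be written $f(g)=(v,U(g)v)$ with $U$ a unitary representation. If $P$ is the projection on the invariant vectors, then
\[
\tau(f)=\|Pv\|^2\geq0,\qquad (\Pi f)(g)=(v-Pv,\,U(g)(v-Pv)).
\]
So Eq.~(\ref{cone}) holds. This covers Ising models with arbitrary many-spin interactions, Potts models and plane rotors.

The group need not be abelian. For unitary matrices $U_i$ attached to the sites, $\mathrm{tr}(U_iU_j^\dagger)$ is the diagonal coefficient, at the identity matrix, of the representation $M\mapsto U_iMU_j^\dagger$. The principal chiral interaction $\mathrm{Re}\,\mathrm{tr}(U_iU_j^\dagger)$ and the field term $\mathrm{Re}\,\mathrm{tr}\,U_i$ are therefore positive definite. Under the identification of $SU(2)$ with the sphere $S^3$, we have $\frac12\mathrm{tr}(U_iU_j^\dagger)=\mathbf s_i\cdot\mathbf s_j$. Thus Theorem \ref{main}(a) holds for the $O(4)$ model on any finite graph. At $q=1$, even the second-order inequality for this model lies outside Ginibre's theorem; the problem is discussed in Ref.~\cite{Herbst}.

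Scalar spins with even, compactly supported single-site laws are also ferromagnetic, the $O_a$ being monomials. The orthonormal polynomials of an even law obey $xp_n=\alpha_{n+1}p_{n+1}+\alpha_np_{n-1}$ with $\alpha_n\geq0$. The cone generated by the products $\prod_ip_{n_i}(x_i)$ then satisfies Eq.~(\ref{cone}).

At second order the range of $q$ can be larger. For Ising spins and plane rotors, the Boltzmann--Gibbs states satisfy
\begin{equation}
\langle O_a\rangle\geq0,\qquad\langle O_aO_b\rangle\geq\langle O_a\rangle\langle O_b\rangle\qquad\mbox{whenever all }K_c\geq0 \label{gks}
\end{equation}
by Refs.~\cite{Griffiths,KS,Ginibre}.

\begin{theorem}\label{second}
If a classical system satisfies Eq.~(\ref{gks}), then for every $q\geq1$, on $D^+$,
\begin{equation}
Mov_q(O_a,O_b)\geq Mar_q(1)\,\langle O_a\rangle_q\langle O_b\rangle_q\geq0 . \label{gks2}
\end{equation}
In particular $S_q$ is nonincreasing in each coupling. For every $0<q<1$, some movariance of order two is negative in a ferromagnet of two Ising spins.
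\end{theorem}

\noindent\emph{Proof.} The case $q=1$ is Eq.~(\ref{gks}). For $q>1$, let $z(s)$ and $g_A(s)$ be the Boltzmann--Gibbs partition function and the average of $A$ at the couplings $s(q-1)K$. By Eq.~(\ref{gks}), $g_a=g_{O_a}$ is nonnegative and nondecreasing in $s$.

The weight $\rho^{1+j(q-1)}$ is proportional to $(1-(q-1)X)^{-\nu-j}$. Euler's integral for this power (the Hilhorst formula, see Ref.~\cite{Prato}) gives $\langle A\rangle_{1+j(q-1)}=\mu_j(g_A)$. Here $\mu_j$ is the probability proportional to $s^{\nu+j-1}e^{-s}z(s)\,ds$ on $(0,\infty)$.

By Chebyshev's inequality, two nondecreasing functions of $s$ are positively correlated. In particular $\mu_2(g_a)=\mu_1(sg_a)/\mu_1(s)\geq\mu_1(g_a)$. Therefore
\[
\langle O_aO_b\rangle_{2q-1}\geq\mu_2(g_ag_b)\geq\mu_2(g_a)\mu_2(g_b)\geq\langle O_a\rangle_q\langle O_b\rangle_q .
\]
Multiply by $c_{2q-1}$ and subtract $c_q^2\langle O_a\rangle_q\langle O_b\rangle_q$. This gives Eq.~(\ref{gks2}), because $Mar_q(1)=c_{2q-1}-c_q^2\geq0$ by the Cauchy--Schwarz inequality. The statement on $S_q$ follows from Eq.~(\ref{dS}).

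For every $q>0$ we have $\Phi_{ab}=qZ_q^{q-1}Mov_q(O_a,O_b)$ and, when $m_1=0$,
\begin{equation}
\Phi=\frac q2m_2+\frac{q(2q-1)}6m_3+\frac q{24}\bigl((2q-1)(3q-2)m_4-3q^2m_2^2\bigr)+O(|K|^5). \label{four}
\end{equation}
Take $X=K_1\sigma_1+K_2\sigma_2+K_3\sigma_1\sigma_2$ and $h>0$ small. Then
\[
\Phi_{12}(0,0,h)=q(2q-1)h+O(h^2),\qquad\Phi_{12}(h,h,0)=q(q-1)(5q-2)h^2+O(h^3).
\]
The first is negative for $q<1/2$, and the second for $2/5<q<1$. \hfill$\square$

\section{Quantum Spins}

Let $\sigma^x_A$ and $\sigma^z_A$ be the products of Pauli matrices over a set $A$ of sites, and consider
\begin{equation}
H=-\sum_A\bigl(J_A^x\sigma_A^x+J_A^z\sigma_A^z\bigr). \label{XY}
\end{equation}
This family contains the Ising model in a transverse field and the XY model. Let $\mathcal C$ be the cone generated by the real matrices $M=\sigma^x_B\sigma^z_{B'}$. Their trace vanishes unless $B$ and $B'$ are both empty, so $\tau\geq0$ on $\mathcal C$ and $\Pi\mathcal C\subset\mathcal C$. With $\triangle$ the symmetric difference,
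\begin{eqnarray}
\tfrac12(\sigma^x_AM+M\sigma^x_A)&=&\tfrac12\bigl(1+(-1)^{|A\cap B'|}\bigr)\,\sigma^x_{A\triangle B}\,\sigma^z_{B'},\\
\tfrac12(\sigma^z_AM+M\sigma^z_A)&=&\tfrac12\bigl(1+(-1)^{|A\cap B|}\bigr)\,\sigma^x_B\,\sigma^z_{A\triangle B'} .
\end{eqnarray}
Both coefficients are $0$ or $1$, so Eq.~(\ref{cone}) holds. A related positivity of matrix elements is used at $q=1$ in Ref.~\cite{BLU}.

For $q\geq2$, all the movariances of the model (\ref{XY}) are therefore nonnegative on $D^+$, including those which mix the two spin components. In particular
\begin{equation}
\frac{\partial\lceil\sigma^z_B\rceil_q}{\partial J^x_A}\geq0\qquad(q\geq2).
\end{equation}
This is opposite to the Boltzmann--Gibbs inequality $\partial\langle\sigma^z_B\rangle/\partial J^x_A\leq0$ of Ref.~\cite{BLU}.

Here the threshold already appears at second order. For one spin with $X=K_1\sigma^x+K_2\sigma^z$, we have $m_3=0$ and $m_4=m_2^2=(K_1^2+K_2^2)^2$. Eq.~(\ref{four}) gives
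\begin{equation}
\Phi_{12}(h,h)=\tfrac13q(q-2)(3q-1)h^2+O(h^3),
\end{equation}
which is negative for $1\leq q<2$ and small $h$. Together with Theorem \ref{second}, this shows that the second-order inequalities hold for the whole family (\ref{XY}) if and only if $q\geq2$.

\section{Conclusions}

The positivity of the mariance is the first case of an infinite family of inequalities. For $q\geq2$, the movariances of all orders are nonnegative in classical and quantum ferromagnets, and for similarly ordered observables in any classical system. In a ferromagnet this fixes the sign of every derivative of the entropy and of the redefined Tsallis constant. For a nontrivial ferromagnet with finitely many states and $q>1$, the inequalities of order three, the inequalities of all orders and the condition $q\geq2$ are equivalent. For Ising ferromagnets the inequalities of order two hold exactly when $q\geq1$.

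These results concern systems of any finite size, and derivatives taken at fixed Lagrange multiplier. They do not address derivatives at fixed physical temperature or the thermodynamic limit. They do not settle the general conjecture of Ref.~\cite{Sahi}, or the Griffiths inequality for non-abelian spins at $q=1$.

\end{document}
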